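\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\prox}{prox}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\FF}{\mathfrak{F}}
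\allowdisplaybreaks

\begin{document}

\title{The iterates of inexact FISTA converge\\ for every stepsize up to $4/(3L)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jang and Ryu, and Bo\c{t}, Fadili, and Nguyen, recently proved that the
iterates of Nesterov's accelerated method converge, and Salzo extended this
to FISTA with inexact gradients and proximity operators. These results
require a stepsize $\gamma\leq 1/L$. We show that the exact condition is
$\gamma\leq 4/(3L)$. On this whole range, endpoint included, and for every
admissible sequence of acceleration parameters $(t_k)$, inexact FISTA keeps
its rate in objective values and its iterates converge weakly to a minimizer.
The conditions on the errors are unchanged, and the hypothesis
$t_k\to+\infty$ is no longer needed. Without errors, the classical bound
$\norm{x_0-x_*}^2/(2\gamma t_{k-1}^2)$ holds with the same constant. For
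every larger stepsize, and whenever $t_k\to+\infty$, the method diverges on
a quadratic in one variable. We also prove almost sure convergence for
stochastic gradients with suitably summable bias and variance.
\end{abstract}

\section{Introduction}

We study the problem
\begin{equation}\label{eq:prob}
\min_{x\in\HH} F(x),\qquad F=f+g,
\end{equation}
in the following standard setting.

\begin{assumption}\label{ass:1}
The space $\HH$ is a real Hilbert space, $f\colon\HH\to\R$ is convex with an
$L$-Lipschitz gradient ($L>0$), and
$g\colon\HH\to\left]-\infty,+\infty\right]$ is proper, convex, and lower
semicontinuous. The set $S_*=\argmin F$ is nonempty, and $F_*$ denotes the
minimum value of $F$.
\end{assumption}

FISTA \cite{BT} is the proximal version of Nesterov's method \cite{Nesterov}.
Its $O(k^{-2})$ rate in objective values is classical, but the behavior of its
iterates was understood much later. Chambolle and Dossal \cite{ChamDoss}
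proved weak convergence for a modified choice of the parameters. The original
choice was settled in 2025 by Jang and Ryu \cite{JanRyu} and by Bo\c{t},
Fadili, and Nguyen \cite{BotFad}; see also \cite{BauMou}. Bauschke and Tung
\cite{BauTung} have since shown that the convergence need not be strong.

For inexact computations, rates were obtained in \cite{Sch11,Villa}, and
convergence of the iterates for noncritical parameters in \cite{AujDos}. The
closest result to ours is the deterministic theorem of Salzo \cite{Salzo}. It
gives weak convergence for all admissible parameters with $t_k\to+\infty$,
provided that the errors, multiplied by $t_k$, are summable.

All these results for FISTA assume $\gamma\leq1/L$. This is the range in which
the descent lemma, applied to a single iteration, makes the usual energy
decrease. There is evidence that longer steps are possible. A linearized
analysis of Nesterov's method gives the stability interval
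$\gamma L\leq4/3$, see Feng and Gao \cite{FengGao}, and Liang, Luo, and
Sch\"onlieb \cite{Liang} use stepsizes beyond $1/L$ together with restarts
and a safeguard. However, linear stability does not imply convergence on
general convex problems. We know of no such convergence result for FISTA with
any $\gamma>1/L$.

\subsection{Our contribution}

We determine the range of constant stepsizes for which FISTA converges on all
problems satisfying Assumption~\ref{ass:1}.

Theorem~\ref{thm:main} extends the deterministic theorem of \cite{Salzo} from
$\gamma\leq1/L$ to $\gamma\leq4/(3L)$, and removes the hypothesis
$t_k\to+\infty$. No monotonicity of $(t_k)_{k\in\N}$ is required. In
particular, the original FISTA, run with $\gamma=4/(3L)$, has weakly
convergent iterates and satisfies
\begin{equation}\label{eq:32}
F(x_k)-F_*\leq\frac{3L\norm{x_0-x_*}^2}{2(k+1)^2},
\end{equation}
in place of the bound $2L\norm{x_0-x_*}^2/(k+1)^2$ of \cite{BT}.
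Theorem~\ref{thm:stoch} treats stochastic gradients on the same range of
stepsizes. Proposition~\ref{prop:sharp} shows that the threshold $4/(3L)$,
the leading constant in the rate, and the condition on the gradient errors
are all optimal. Constants better than \eqref{eq:32} are attained by other
algorithms \cite{KimFes,OptISTA}; our concern is FISTA itself.

The new ingredient is a Lyapunov function with memory. For $f$, it carries a
geometrically weighted average over all past iterations. For $g$, it uses the
subgradient at $x_k$ against both $x_{k-1}$ and $x_{k+1}$. Combining
convexity inequalities across iterations is the idea behind the multipliers
of Zames and Falb \cite{ZamFal}, which Lessard, Recht, and Packard \cite{LRP}
applied, with geometric weights, to optimization algorithms. Here the weights
vary with $k$ in such a way that the energy estimate reduces to one quadratic
inequality with one scalar parameter. To pass from the energy to the iterates
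we use the energy-difference argument of \cite{JanRyu}, and we control the
errors as in \cite{Sch11,Salzo}.

\subsection{Organization of the paper}

Section~\ref{sec:notation} defines the algorithm, and Section~\ref{sec:basic}
lists the known facts that we use. In Section~\ref{sec:analysis} we construct
the Lyapunov function, prove the two main theorems, and show that they are
sharp. Short proofs of the elementary facts are in Appendix~\ref{sec:app}.

\subsection{Notation and definition of the algorithm}\label{sec:notation}

We write $\N=\{0,1,\dots\}$ and $\R_+=\left[0,+\infty\right[$, and
$\rightharpoonup$ stands for weak convergence. For $\varepsilon\geq0$, the
relation $s\in\partial_\varepsilon g(x)$ means that $g(x)$ is finite and
$g(y)\geq g(x)+\ip{s}{y-x}-\varepsilon$ for all $y\in\HH$. The point
$\prox_g(y)$ is the minimizer of $g+\frac12\norm{\cdot-y}^2$, and the map
$\prox_g$ is nonexpansive.

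\begin{definition}[\cite{SalVil}]
For $\delta\geq0$, we write $z\simeq_\delta\prox_g(y)$ if the value of
$g+\frac12\norm{\cdot-y}^2$ at $z$ exceeds its minimum by at most
$\delta^2/2$.
\end{definition}

A real sequence $(t_k)_{k\in\N}$ is called \emph{admissible} if
\begin{equation}\label{eq:adm}
t_0=1\qquad\text{and}\qquad
(\forall\,k\geq1)\quad t_k\geq1,\quad t_k(t_k-1)\leq t_{k-1}^2.
\end{equation}
The original FISTA has $t_k(t_k-1)=t_{k-1}^2$, and then $t_k\geq(k+2)/2$. The
choice $t_k=(k+2)/2$ is also admissible.

\begin{algorithm}[Inexact FISTA]\label{alg}
Take $\gamma>0$, an admissible sequence $(t_k)_{k\in\N}$, tolerances
$\delta_k\geq0$, gradient errors $b_k\in\HH$, and $x_0=y_0\in\HH$. Iterate
\begin{equation*}
\begin{array}{l}
\text{for}\;k=0,1,\ldots\\
\left\lfloor
\begin{array}{l}
x_{k+1}\simeq_{\delta_k}\prox_{\gamma g}\big(y_k-\gamma(\nabla f(y_k)+b_k)\big)\\[1ex]
\beta_{k+1}=(t_k-1)/t_{k+1}\\[1ex]
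y_{k+1}=x_{k+1}+\beta_{k+1}(x_{k+1}-x_k).
\end{array}
\right.
\end{array}
\end{equation*}
\end{algorithm}

By Fact~\ref{fact:prox} below, there are $e_k\in\HH$ and
$\delta_{1,k},\delta_{2,k}\geq0$ with $\norm{e_k}\leq\delta_{2,k}$,
$\delta_{1,k}^2+\delta_{2,k}^2\leq\delta_k^2$, and
\begin{equation}\label{eq:incl}
y_k-\gamma(\nabla f(y_k)+b_k)+e_k-x_{k+1}
\in\partial_{\delta_{1,k}^2/2}(\gamma g)(x_{k+1}).
\end{equation}
We fix any such choice.

\section{The basic facts}\label{sec:basic}

The first fact is a form of \cite[Lemma~2.4]{SalVil}.

\begin{fact}\label{fact:prox}
Let $z\simeq_\delta\prox_g(y)$ and $e=z-\prox_g(y)$. Then
$\norm{e}\leq\delta$ and $y+e-z\in\partial_{(\delta^2-\norm{e}^2)/2}\,g(z)$.
\end{fact}

The accumulated errors are estimated by a discrete inequality of
Bihari--LaSalle type, see \cite{Sch11,Salzo}.

\begin{fact}\label{fact:rec}
Let $a_k,\eta_k,\xi_k\in\R_+$ satisfy
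$a_{k+1}\leq a_k+\eta_k\sqrt{\max\{a_k,a_{k+1}\}}+\xi_k$ for all $k\in\N$.
Then
\begin{equation*}
(\forall\,k\in\N)\qquad
\sqrt{a_k}\leq\sqrt{a_0}+\sum_{i=0}^{k-1}\eta_i
+\bigg(\sum_{i=0}^{k-1}\xi_i\bigg)^{1/2}.
\end{equation*}
\end{fact}

The next two facts lead from the energy to the iterates, as in
\cite{JanRyu,BotFad,Salzo}. The second is a variant of Opial's lemma.

\begin{fact}\label{fact:avg}
Let $\theta_k\in[0,1]$ with $\sum_k(1-\theta_k)=+\infty$, and let real
sequences satisfy $a_{k+1}=\theta_ka_k+(1-\theta_k)c_k$. If
$c_k\to c\in[-\infty,+\infty]$, then $a_k\to c$.
\end{fact}

\begin{fact}\label{fact:opial}
Let $(x_k)_{k\in\N}$ be a bounded sequence in $\HH$ whose sequential weak
cluster points lie in a set $S$. If $(\ip{x_k}{z-z'})_{k\in\N}$ converges for
all $z,z'\in S$, then $(x_k)_{k\in\N}$ converges weakly to a point of $S$.
\end{fact}

For the stochastic result we need a special case of the Robbins--Siegmund
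theorem.

\begin{fact}[\cite{RobSig}]\label{fact:RS}
Let $(X_k)_{k\in\N}$ be $\R_+$-valued integrable random variables adapted to a
filtration $(\FF_k)_{k\in\N}$. Suppose that
$\EE[X_{k+1}\,\vert\,\FF_k]\leq(1+\eta_k)X_k+\xi_k$, where
$(\eta_k)_{k\in\N}$ and $(\xi_k)_{k\in\N}$ are summable sequences in $\R_+$.
Then $(X_k)_{k\in\N}$ converges almost surely to a finite limit.
\end{fact}

\section{Analysis of the convergence}\label{sec:analysis}

Assumption~\ref{ass:1} is in force from now on. We use the two constants
\begin{equation*}
\ell=\frac34\qquad\text{and}\qquad\kappa=\frac{\sqrt3-1}{2}=0.366\ldots
\end{equation*}
The second one satisfies
\begin{equation}\label{eq:kappa}
2\kappa+2\kappa^2=1,\qquad\frac1\kappa=2+2\kappa,\qquad
\frac{3\kappa}{4}-\frac{\kappa^3}{2}=\frac14.
\end{equation}

\subsection{The acceleration parameters}

Given an admissible sequence, let $T_k=(1+\sqrt{1+4t_k^2})/2$. Thus
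$T_k(T_k-1)=t_k^2$, and $T_k$ is the largest value that \eqref{eq:adm} allows
for $t_{k+1}$. Set
\begin{equation*}
\theta_k=1-\frac1{t_k},\qquad
\alpha_k=\frac{t_k}{T_k}=\frac{T_k-1}{t_k},\qquad
\lambda_0=0,\qquad\lambda_k=\frac{t_k-1}{t_{k-1}}\quad(k\geq1).
\end{equation*}

\begin{proposition}\label{prop:par}
For every $k\in\N$ the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{par1} $\max\{t_k,t_{k+1}\}\leq T_k\leq t_k+1$. In particular,
$\sum_k1/t_k=+\infty$.
\item\label{par2} $0\leq\lambda_k\leq\alpha_k<1$, $\alpha_k\geq3/5$, and
$1-\lambda_k\geq1/(2t_k)$.
\item\label{par3} $t_{k+1}\lambda_k\leq t_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item \ref{par1} follows from the definition of $T_k$, and it gives
$t_k\leq k+1$. By \eqref{eq:adm} and \ref{par1},
\begin{equation*}
\lambda_k^2\leq1-\frac1{t_k}\leq1-\frac1{T_k}=\alpha_k^2.
\end{equation*}
Together with $T_k\geq(1+\sqrt5)/2>25/16$, this proves \ref{par2}. Finally,
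$t_{k+1}\lambda_k\leq T_k\alpha_k=t_k$.
\end{proof}

\subsection{Three preparatory lemmas}\label{sec:lemmas}

Consider Algorithm~\ref{alg} with $\gamma\leq4/(3L)$. We first normalize the
problem. Replacing $(f,g,b_k)$ by $(\gamma f,\gamma g,\gamma b_k)$, we may
assume that $\gamma=1$ and that $\nabla f$ is $(1/\ell)$-Lipschitz. Next, fix
$z\in S_*$, so that $-\nabla f(z)\in\partial_0g(z)$, and replace $f$ and $g$
by
\begin{equation*}
f-f(z)-\ip{\nabla f(z)}{\cdot-z}\qquad\text{and}\qquad
g-g(z)+\ip{\nabla f(z)}{\cdot-z}.
\end{equation*}
This changes neither the algorithm, nor \eqref{eq:incl}, nor $F-F_*$. The new
functions are nonnegative and their sum vanishes on $S_*$. Hence we may assume
that
\begin{equation}\label{eq:norm}
\gamma=1,\qquad f\geq0,\quad g\geq0,\qquad
f=g=0\ \text{ and }\ \nabla f=0\ \text{ on }S_*.
\end{equation}
This normalization is used in all the proofs of Sections~\ref{sec:lemmas}
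and~\ref{sec:main}.

As usual, let $v_0=x_0$ and $v_{k+1}=x_k+t_k(x_{k+1}-x_k)$. Then
\begin{equation}\label{eq:v}
y_k=\theta_kx_k+\frac{v_k}{t_k}\qquad\text{and}\qquad
x_{k+1}=\theta_kx_k+\frac{v_{k+1}}{t_k}.
\end{equation}
We introduce the rescaled step, gradient, error, and subgradient
\begin{equation}\label{eq:G}
\begin{aligned}
G_k&=t_k(y_k-x_{k+1})=v_k-v_{k+1}, &\qquad u_k&=t_k\nabla f(y_k),\\
w_k&=t_k(e_k-b_k), &\qquad s_{k+1}&=G_k-u_k+w_k,
\end{aligned}
\end{equation}
with $s_0=0$. Then \eqref{eq:incl} reads
\begin{equation}\label{eq:sub}
s_{k+1}/t_k\in\partial_{\delta_{1,k}^2/2}\,g(x_{k+1}).
\end{equation}
The memory of the Lyapunov function is stored in the vectors defined by
$n_0=0$ and
\begin{equation}\label{eq:n}
r_k=\frac{\lambda_kn_k+\ell u_k}{1+\kappa\lambda_k},\qquad
n_{k+1}=\kappa r_k+(1-\kappa)G_k-\ell u_k,\qquad
m_k=n_k-\ell s_k.
\end{equation}

The first lemma deals with $f$. Following the interpolation theory of smooth
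convex functions \cite{THG1}, we work with the shifted pairs
\begin{equation*}
p_k=y_k-\ell\nabla f(y_k),\qquad h_k=f(y_k)-\frac\ell2\norm{\nabla f(y_k)}^2.
\end{equation*}
Let $\omega_k=1-\kappa+\kappa\lambda_k$ and $q_k=\kappa/(1+\kappa\lambda_k)$.
Both lie in $\left]0,1\right]$, and $1-q_k=\omega_k/(1+\kappa\lambda_k)$.
Define $\bar h_0=A_0=0$ and
\begin{equation*}
\bar h_{k+1}=(1-q_k)h_k+q_k\theta_k\bar h_k,\qquad
A_{k+1}=\frac{t_k^2}{\omega_k}\,\bar h_{k+1}.
\end{equation*}

\begin{lemma}\label{lem:f}
For every $x_*\in S_*$ and $k\in\N$, we have $A_k\geq0$ and
\begin{align}
A_{k+1}-A_k&\leq\ip{u_k}{v_k-x_*-r_k},\label{eq:f1}\\
t_k^2f(x_{k+1})&\leq A_{k+1}
+\frac1{2\ell}\norm{n_{k+1}-\kappa(v_{k+1}-x_*)}^2.\label{eq:f2}
\end{align}
\end{lemma}

\begin{proof}
After a translation we may suppose that $x_*=0$. Consider the convex set
\begin{equation*}
C=\Big\{(p,h)\in\HH\times\R\ \Big\vert\ (\forall\,x\in\HH)\ \
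f(x)\leq h+\frac1{2\ell}\norm{x-p}^2\Big\}.
\end{equation*}
The descent lemma at $y_k$ and at $0$ shows that $(p_k,h_k)\in C$ and
$(0,0)\in C$. Let $(p,h)\in C$. Taking $x=p$ gives $h\geq0$. Taking
$x=p+\ell\nabla f(y_k)$ and using
$f(x)\geq f(y_k)+\ip{\nabla f(y_k)}{x-y_k}$ gives
\begin{equation}\label{eq:C}
h_k-h\leq\ip{\nabla f(y_k)}{p_k-p}.
\end{equation}
Define $\bar p_0=0$ and $\bar p_{k+1}=(1-q_k)p_k+q_k\theta_k\bar p_k$. By
convexity and induction, $(\bar p_k,\bar h_k)$ and
$(\theta_k\bar p_k,\theta_k\bar h_k)$ belong to $C$. In particular,
$A_k\geq0$.

We claim that, for every $k\in\N$,
\begin{align}
t_k(p_k-\theta_k\bar p_k)&=(1+\kappa\lambda_k)(v_k-r_k),\label{eq:id1}\\
t_k(\bar p_{k+1}-x_{k+1})&=n_{k+1}-\kappa v_{k+1}.\label{eq:id2}
\end{align}
Indeed, by \eqref{eq:v}, the left side of \eqref{eq:id1} is
$v_k-\ell u_k-(t_k-1)(\bar p_k-x_k)$. This equals
$v_k-\ell u_k-\lambda_k(n_k-\kappa v_k)$, trivially if $k=0$, and by
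\eqref{eq:id2} at the index $k-1$ otherwise. So \eqref{eq:id1} follows from
the definition of $r_k$. In turn,
\begin{align*}
t_k(\bar p_{k+1}-x_{k+1})
&=t_k(p_k-x_{k+1})-q_kt_k(p_k-\theta_k\bar p_k)\\
&=G_k-\ell u_k-\kappa(v_k-r_k)=n_{k+1}-\kappa v_{k+1},
\end{align*}
and the claim holds by induction. Inequality \eqref{eq:f2} now follows from
\eqref{eq:id2}, since $(\bar p_{k+1},\bar h_{k+1})\in C$ and $\omega_k\leq1$.

By \eqref{eq:C} and \eqref{eq:id1},
\begin{equation*}
A_{k+1}-\frac{t_k(t_k-1)}{\omega_k}\bar h_k
=\frac{t_k^2}{1+\kappa\lambda_k}(h_k-\theta_k\bar h_k)
\leq\ip{u_k}{v_k-r_k}.
\end{equation*}
To get \eqref{eq:f1}, it remains to check that
$t_k(t_k-1)\bar h_k/\omega_k\leq A_k$. This is clear for $k=0$. For $k\geq1$,
\eqref{eq:adm} and Proposition~\ref{prop:par}\ref{par3} give
\begin{equation*}
t_k(t_k-1)\omega_{k-1}
\leq(1-\kappa)t_{k-1}^2+\kappa(t_k-1)t_{k-1}=t_{k-1}^2\omega_k,
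\end{equation*}
which is what is needed, because $\bar h_k\geq0$.
\end{proof}

The second lemma deals with $g$. Write $g_k=g(x_k)\in\R_+$ for $k\geq1$. The
value $g_0$ only occurs multiplied by $t_0-1=0$, and we set $g_0=0$. Let
$\varepsilon_k=t_k^2\delta_{1,k}^2/2$, $B_0=0$, and
\begin{equation}\label{eq:B}
B_{k+1}=t_k\big((1-\kappa)t_k+\kappa\big)g_{k+1}
+\kappa(T_k-1)(t_k-1)g_k+2\kappa\varepsilon_k\geq0.
\end{equation}

\begin{lemma}\label{lem:g}
For every $x_*\in S_*$ and $k\in\N$,
\begin{align}
B_{k+1}-B_k&\leq\ip{s_{k+1}}{v_{k+1}-x_*}+\kappa\lambda_k\ip{s_k}{G_k}
+2\varepsilon_k,\label{eq:g1}\\
t_k^2g(x_{k+1})&\leq B_{k+1}+\kappa\alpha_k\ip{s_{k+1}}{v_{k+1}-x_*}.
\label{eq:g2}
\end{align}
\end{lemma}

\begin{proof}
Set $\psi_{k+1}=t_kg_{k+1}-(t_k-1)g_k$. We test \eqref{eq:sub} at $x_k$ and at
$x_*$, with weights $t_k(t_k-1)$ and $t_k$, and obtain
\begin{equation}\label{eq:S}
t_k\psi_{k+1}\leq\ip{s_{k+1}}{v_{k+1}-x_*}+\varepsilon_k.
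\end{equation}
For $k\geq1$ we have
\begin{align*}
\psi_{k+1}-\psi_k&=t_k(g_{k+1}-g_k)+(t_{k-1}-1)(g_{k-1}-g_k),\\
-G_k&=t_k(x_{k+1}-x_k)+(t_{k-1}-1)(x_{k-1}-x_k).
\end{align*}
Testing the inclusion \eqref{eq:sub} of index $k-1$ at $x_{k+1}$ and at
$x_{k-1}$ therefore gives
\begin{equation*}
\psi_k-\psi_{k+1}\leq\frac{\ip{s_k}{G_k}}{t_{k-1}}
+(t_k+t_{k-1}-1)\frac{\delta_{1,k-1}^2}{2}.
\end{equation*}
Since $(t_k-1)(t_k+t_{k-1}-1)=\lambda_k(1+\lambda_k)t_{k-1}^2\leq2t_{k-1}^2$,
it follows that
\begin{equation}\label{eq:T}
(t_k-1)(\psi_k-\psi_{k+1})\leq\lambda_k\ip{s_k}{G_k}+2\varepsilon_{k-1}.
\end{equation}

With $c_k=(1-\kappa)t_k+\kappa T_k$, definition \eqref{eq:B} takes the two
forms
\begin{align}
B_{k+1}-2\kappa\varepsilon_k
&=t_kc_kg_{k+1}-\kappa(T_k-1)\psi_{k+1}\label{eq:B1}\\
&=(t_k-1)c_kg_k+\big(t_k-\kappa(t_k-1)\big)\psi_{k+1}.\label{eq:B2}
\end{align}
As $c_k\geq t_k$ and $T_k-1=\alpha_kt_k$, inequality \eqref{eq:g2} follows from
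\eqref{eq:B1} and \eqref{eq:S}. For $k=0$, \eqref{eq:g1} follows from
\eqref{eq:B2}, \eqref{eq:S}, and $1+2\kappa\leq2$.

Let $k\geq1$. The expression \eqref{eq:B} for $B_k$ does not increase if
$T_{k-1}$ is replaced by $t_k\leq T_{k-1}$. Hence
\begin{align*}
B_k-2\kappa\varepsilon_{k-1}
&\geq\big((1-\kappa)t_{k-1}^2+\kappa t_{k-1}t_k\big)g_k-\kappa(t_k-1)\psi_k\\
&\geq(t_k-1)c_kg_k-\kappa(t_k-1)\psi_k.
\end{align*}
In the second line we used \eqref{eq:adm} and $t_{k-1}t_k\geq(t_k-1)T_k$, which
is the inequality $\lambda_k\leq\alpha_k$. Subtracting from \eqref{eq:B2}, we
find
\begin{equation*}
B_{k+1}-B_k\leq t_k\psi_{k+1}+\kappa(t_k-1)(\psi_k-\psi_{k+1})
+2\kappa(\varepsilon_k-\varepsilon_{k-1}).
\end{equation*}
Now \eqref{eq:S} and \eqref{eq:T} give \eqref{eq:g1}.
\end{proof}

The third lemma is purely algebraic. It is the place where the values of
$\ell$ and $\kappa$ matter.

\begin{lemma}\label{lem:Q}
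Let $\lambda\in[0,1]$ and $n,m,u,G\in\HH$. Set
\begin{equation*}
r=\frac{\lambda n+\ell u}{1+\kappa\lambda},\qquad
n_+=\kappa r+(1-\kappa)G-\ell u,\qquad m_+=n_+-\ell(G-u),
\end{equation*}
and
\begin{equation*}
R=\norm{n}^2-\norm{n_+}^2+\frac2\kappa\big(\norm{m}^2-\norm{m_+}^2\big)
+\ell\norm{G}^2-2\ell\ip{u}{G-r}-2\kappa\lambda\ip{n-m}{G}.
\end{equation*}
Then $R\geq(1-\lambda)\max\big\{\norm{G}^2/16,\ \norm{n_+}^2/5\big\}$.
\end{lemma}

\begin{proof}
Let $\nu=\kappa r+(1-\kappa)G$ and $U=\ell u=(1+\kappa\lambda)r-\lambda n$.
Then
\begin{equation*}
n_+=\nu-U,\qquad m_+=\kappa r+\Big(\frac14-\kappa\Big)G,\qquad
G-r-\nu=\kappa G-(1+\kappa)r.
\end{equation*}
Expanding $\norm{n_+}^2$, we can write $R=R_1+R_2+R_3$ with
\begin{align*}
R_1&=\ell\norm{G}^2-\norm{\nu}^2-\frac2\kappa\norm{m_+}^2,\\
R_2&=\norm{n}^2-\norm{U}^2-2\ip{U}{\kappa G-(1+\kappa)r}
-2\kappa\lambda\ip{n}{G},\\
R_3&=\frac2\kappa\norm{m}^2+2\kappa\lambda\ip{m}{G}
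\geq-\frac{\kappa^3}{2}\norm{G}^2.
\end{align*}
In $R_1$ the coefficient of $\ip{r}{G}$ is $2\kappa+2\kappa^2-1=0$, and
\eqref{eq:kappa} gives
\begin{equation*}
R_1=\frac{3\kappa}{4}\norm{G}^2-(\kappa^2+2\kappa)\norm{r}^2.
\end{equation*}
In $R_2$ the terms in $\ip{n}{G}$ cancel. With
$n'=n-\frac{\kappa\lambda}{1+\lambda}r$, we obtain
\begin{align*}
R_2&=(1-\lambda^2)\norm{n}^2-2\kappa\lambda(1-\lambda)\ip{n}{r}\\
&\qquad+(1+\kappa\lambda)(1+2\kappa-\kappa\lambda)\norm{r}^2
-2\kappa(1+\kappa\lambda)\ip{r}{G}\\
&=(1-\lambda^2)\norm{n'}^2
+\Big(1+2\kappa+\frac{2\kappa^2\lambda}{1+\lambda}\Big)\norm{r}^2
-\big(1-2\kappa^2(1-\lambda)\big)\ip{r}{G}.
\end{align*}
Let $d=r-G/2$. Adding the three terms and using the last identity in
\eqref{eq:kappa}, we get
\begin{equation*}
R\geq(1-\lambda^2)\norm{n'}^2+\norm{d}^2
+\kappa^2(1-\lambda)\Big(2\ip{r}{G}-\frac{\norm{r}^2}{1+\lambda}\Big).
\end{equation*}
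The last bracket is at least
\begin{equation*}
2\ip{r}{G}-\norm{r}^2=\frac34\norm{G}^2+\ip{d}{G}-\norm{d}^2
\geq\frac12\norm{G}^2-2\norm{d}^2.
\end{equation*}
Since $1-2\kappa^2\geq2/3$ and $\kappa^2/2\geq1/16$, we conclude that
\begin{equation*}
R\geq(1-\lambda)P,\qquad\text{where}\quad
P=\norm{n'}^2+\frac23\norm{d}^2+\frac1{16}\norm{G}^2.
\end{equation*}
Finally, with $\rho=1-\kappa+\frac{\kappa\lambda}{1+\lambda}\in[1-\kappa,1]$,
we have
\begin{equation*}
n_+=\lambda n'-\rho d+\Big(1-\kappa-\frac\rho2\Big)G,\qquad
0\leq1-\kappa-\frac\rho2\leq\frac13.
\end{equation*}
By the Cauchy--Schwarz inequality,
$\norm{n_+}^2\leq(1+\frac32+\frac{16}9)P\leq5P$.
\end{proof}

\subsection{The two main theorems}\label{sec:main}

For $x_*\in S_*$ and $k\in\N$, we define the energy
\begin{equation}\label{eq:E}
\En_k(x_*)=\norm{v_k-x_*}^2+2A_k+2B_k
+\frac1\ell\Big(\norm{n_k}^2+\frac2\kappa\norm{m_k}^2\Big).
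\end{equation}
All its terms are nonnegative, only the first one depends on $x_*$, and
$\En_0(x_*)=\norm{x_0-x_*}^2$. We also set $\Di_k=R/\ell$, where $R$ is the
quantity of Lemma~\ref{lem:Q} for
$(\lambda,n,m,u,G)=(\lambda_k,n_k,m_k,u_k,G_k)$. For these data, $r=r_k$,
$n_+=n_{k+1}$, and $m_+=m_{k+1}+\ell w_k$. By Lemma~\ref{lem:Q} and
Proposition~\ref{prop:par}\ref{par2},
\begin{equation}\label{eq:D}
\Di_k\geq\frac{t_k}{24}\norm{y_k-x_{k+1}}^2\qquad\text{and}\qquad
\ell\,\Di_k\geq\frac{1-\lambda_k}{5}\norm{n_{k+1}}^2.
\end{equation}

\begin{proposition}\label{prop:E}
Let $x_*\in S_*$ and $k\in\N$, and set
$z_{k+1}=v_{k+1}-x_*-\frac2\kappa m_{k+1}$. Then
\begin{gather}
\En_{k+1}(x_*)+\Di_k\leq\En_k(x_*)+2\ip{w_k}{z_{k+1}}+2t_k^2\delta_{1,k}^2,
\label{eq:E1}\\
\norm{z_{k+1}}\leq\tfrac52\sqrt{\En_{k+1}(x_*)},\label{eq:E2}\\
2t_k^2F(x_{k+1})\leq\En_{k+1}(x_*)+\Di_k.\label{eq:E3}
\end{gather}
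\end{proposition}

\begin{proof}
Write $v=v_{k+1}-x_*$, so that $v_k-x_*=v+G_k$. We add twice \eqref{eq:f1}
and twice \eqref{eq:g1} to the identity
$\norm{v}^2-\norm{v_k-x_*}^2=-2\ip{G_k}{v}-\norm{G_k}^2$. Since
$u_k+s_{k+1}-G_k=w_k$, the increment of the first three terms of \eqref{eq:E}
is at most
\begin{equation*}
-\norm{G_k}^2+2\ip{u_k}{G_k-r_k}+2\kappa\lambda_k\ip{s_k}{G_k}
+2\ip{w_k}{v}+2t_k^2\delta_{1,k}^2.
\end{equation*}
Moreover, $\ell s_k=n_k-m_k$ and
$\norm{m_{k+1}}^2\leq\norm{m_+}^2-2\ell\ip{w_k}{m_{k+1}}$. Comparing with the
definition of $R$, we obtain \eqref{eq:E1}.

The Cauchy--Schwarz inequality gives
$\norm{z_{k+1}}^2\leq(1+2\ell/\kappa)\En_{k+1}(x_*)$, and
$1+2\ell/\kappa<25/4$. This is \eqref{eq:E2}.

For \eqref{eq:E3}, write $n=n_{k+1}$, $m=m_{k+1}$, and $\alpha=\alpha_k$. By
\eqref{eq:f2}, \eqref{eq:g2}, and $\ell s_{k+1}=n-m$,
\begin{align*}
\ell\big(2t_k^2F(x_{k+1})&-\En_{k+1}(x_*)\big)\\
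&\leq-(\ell-\kappa^2)\norm{v}^2-2\kappa(1-\alpha)\ip{n}{v}
-2\kappa\alpha\ip{m}{v}-\frac2\kappa\norm{m}^2\\
&\leq-\Big(\ell-\kappa^2-\frac{\kappa^3}{2}\Big)\norm{v}^2
-2\kappa(1-\alpha)\ip{n}{v}\\
&\leq2\kappa^2(1-\alpha)^2\norm{n}^2,
\end{align*}
where we used $\ell-\kappa^2-\kappa^3/2\geq1/2$.
Proposition~\ref{prop:par}\ref{par2} gives
$(1-\alpha)^2\leq\frac25(1-\lambda_k)$. As $4\kappa^2<1$, the last expression
is at most $\ell\,\Di_k$ by \eqref{eq:D}.
\end{proof}

The following step is common to both theorems.

\begin{proposition}\label{prop:weak}
Suppose that $(\En_k(z))_{k\in\N}$ converges for every $z$ in a dense subset
$S$ of $S_*$, that $\sum_k\Di_k<+\infty$, and that $w_k\to0$ and
$\delta_{1,k}\to0$. Then $F(x_k)\to F_*$, and there is $\bar x\in S_*$ such
that $x_k\rightharpoonup\bar x$ and $y_k\rightharpoonup\bar x$.
\end{proposition}

\begin{proof}
The sequence $(v_k)_{k\in\N}$ is bounded by \eqref{eq:E}, and so is
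$(x_k)_{k\in\N}$ by \eqref{eq:v}. By \eqref{eq:D}, $y_k-x_{k+1}\to0$. Let
$x_*\in S_*$. The descent lemma and the convexity of $f$ give
\begin{equation*}
f(x_{k+1})\leq\ip{\nabla f(y_k)}{x_{k+1}-x_*}
+\frac1{2\ell}\norm{y_k-x_{k+1}}^2.
\end{equation*}
Adding \eqref{eq:sub} tested at $x_*$, we find
\begin{equation*}
F(x_{k+1})\leq\Big\langle y_k-x_{k+1}+\frac{w_k}{t_k},\,x_{k+1}-x_*\Big\rangle
+\frac1{2\ell}\norm{y_k-x_{k+1}}^2+\frac{\delta_{1,k}^2}{2}\to0.
\end{equation*}
Thus $F(x_k)\to F_*=0$. Since $F$ is weakly lower semicontinuous, the
sequential weak cluster points of $(x_k)_{k\in\N}$ lie in $S_*$.

For $z,z'\in S$, the difference
\begin{equation*}
\En_k(z')-\En_k(z)=2\ip{v_k}{z-z'}+\norm{z'}^2-\norm{z}^2
\end{equation*}
converges. As $(v_k)_{k\in\N}$ is bounded and $S$ is dense,
$(\ip{v_k}{z-z'})_{k\in\N}$ converges for all $z,z'\in S_*$. By \eqref{eq:v},
Proposition~\ref{prop:par}\ref{par1}, and Fact~\ref{fact:avg}, so does
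$(\ip{x_k}{z-z'})_{k\in\N}$. Fact~\ref{fact:opial} gives
$x_k\rightharpoonup\bar x\in S_*$, and $y_k\rightharpoonup\bar x$ because
$y_k-x_{k+1}\to0$.
\end{proof}

We state the two theorems for the original data, without normalization.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:1} hold, and run Algorithm~\ref{alg} with any
admissible sequence $(t_k)_{k\in\N}$ and with $0<\gamma\leq4/(3L)$. Then, for
all $x_*\in S_*$ and $k\geq1$,
\begin{equation}\label{eq:rate}
F(x_k)-F_*\leq\frac1{2\gamma t_{k-1}^2}\left[\norm{x_0-x_*}
+5\sum_{i=0}^{k-1}t_i\big(\delta_{2,i}+\gamma\norm{b_i}\big)
+\sqrt{2\sum_{i=0}^{k-1}t_i^2\delta_{1,i}^2}\,\right]^2.
\end{equation}
Suppose in addition that
\begin{equation}\label{eq:sum}
\sum_{k=0}^{+\infty}t_k\big(\delta_{2,k}+\norm{b_k}\big)<+\infty
\qquad\text{and}\qquad\sum_{k=0}^{+\infty}t_k^2\delta_{1,k}^2<+\infty,
\end{equation}
which is the case if $\sum_kt_k(\delta_k+\norm{b_k})<+\infty$. Then the
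following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{main1} $F(x_k)\to F_*$ and $F(x_k)-F_*=O(1/t_{k-1}^2)$.
\item\label{main2} $\sum_kt_k\norm{y_k-x_{k+1}}^2<+\infty$.
\item\label{main3} $(x_k)_{k\in\N}$ and $(y_k)_{k\in\N}$ converge weakly to the
same point of $S_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
We work under \eqref{eq:norm}. Fix $x_*\in S_*$, and let
$a_0=\norm{x_0-x_*}^2$ and $a_{k+1}=\En_{k+1}(x_*)+\Di_k$. Since
$\En_k(x_*)\leq a_k$, inequalities \eqref{eq:E1} and \eqref{eq:E2} give
\begin{equation*}
a_{k+1}\leq a_k+5t_k\big(\delta_{2,k}+\norm{b_k}\big)\sqrt{a_{k+1}}
+2t_k^2\delta_{1,k}^2.
\end{equation*}
Fact~\ref{fact:rec} and \eqref{eq:E3} yield \eqref{eq:rate} for $\gamma=1$.
Undoing the normalization gives the general case.

Under \eqref{eq:sum}, the sequence $(a_k)_{k\in\N}$ is bounded. Then
\eqref{eq:E1} and \eqref{eq:E2} show that the nonnegative sequence
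$\En_k(x_*)+\sum_{i<k}\Di_i$ increases at each step by at most a summable
amount. It therefore converges. Consequently $\sum_k\Di_k<+\infty$, and
$(\En_k(x_*))_{k\in\N}$ converges for every $x_*\in S_*$. The conclusions
follow from \eqref{eq:rate}, \eqref{eq:D}, and Proposition~\ref{prop:weak}.
\end{proof}

\begin{remark}[Comparison with Salzo \cite{Salzo}]
The deterministic theorem of \cite{Salzo} assumes $\gamma\leq1/L$ and, for the
convergence of the iterates, $t_k\to+\infty$. We can drop the latter because
of the dissipation \eqref{eq:D}, which forces $y_k-x_{k+1}\to0$ for every
admissible sequence. The only price is in the constants multiplying the errors:
\cite{Salzo} has $2$ and $1$ where \eqref{eq:rate} has $5$ and $2$. Without
errors, \eqref{eq:rate} is exactly the classical bound, and it gives
\eqref{eq:32} when $\gamma=4/(3L)$ and $t_k\geq(k+2)/2$.
\end{remark}

We turn to random errors. When the gradient errors are centered, they only
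have to be square summable after multiplication by $t_k$.

\begin{theorem}\label{thm:stoch}
Let Assumption~\ref{ass:1} hold with $\HH$ separable, and let
$(\FF_k)_{k\in\N}$ be a filtration on a probability space. Consider
Algorithm~\ref{alg} with $0<\gamma\leq4/(3L)$, where $x_0$, $t_k$, and
$\delta_k$ are deterministic, while $b_k$ and $x_{k+1}$ are
$\FF_{k+1}$-measurable. Suppose that there are numbers $\mu_k,\sigma_k\geq0$
such that, almost surely,
\begin{equation*}
\norm{\EE[b_k\,\vert\,\FF_k]}\leq\mu_k\qquad\text{and}\qquad
\EE\big[\norm{b_k}^2\,\vert\,\FF_k\big]\leq\sigma_k^2.
\end{equation*}
Set $\eta_k=5t_k(\delta_k+\gamma\mu_k)$ and
$\xi_k=22t_k^2(\delta_k^2+\gamma^2\sigma_k^2)$. Then, for all $x_*\in S_*$ and
$k\geq1$,
\begin{equation}\label{eq:srate}
\EE[F(x_k)-F_*]\leq\frac1{2\gamma t_{k-1}^2}\left[\norm{x_0-x_*}
+\sum_{i=0}^{k-1}\eta_i+\sqrt{\sum_{i=0}^{k-1}\xi_i}\,\right]^2.
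\end{equation}
If $\sum_kt_k(\delta_k+\mu_k)<+\infty$ and $\sum_kt_k^2\sigma_k^2<+\infty$,
then conclusions \ref{main1}--\ref{main3} of Theorem~\ref{thm:main} hold almost
surely.
\end{theorem}

\begin{proof}
We work under \eqref{eq:norm}, and we choose $e_k$ and
$\delta_{1,k}^2=\delta_k^2-\norm{e_k}^2$ as in Fact~\ref{fact:prox}. Fix
$x_*\in S_*$ and write $\En_k=\En_k(x_*)$. With this choice, $\En_k$ is
$\FF_k$-measurable. Since $\nabla f$ and $\prox_g$ are Lipschitz continuous,
all the vectors in \eqref{eq:G} and \eqref{eq:n} are square integrable. Hence
$\En_k$ and $\Di_k$ are integrable, by \eqref{eq:E1} and induction.

Fix $k$. We mark with a circle the quantities obtained by keeping the first
$k$ iterations and performing the next one exactly, that is, with
$x_{k+1}^\circ=\prox_g(y_k-\nabla f(y_k))$. These quantities are
$\FF_k$-measurable. Proposition~\ref{prop:E}, applied to this modified run,
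gives
\begin{equation*}
\norm{z_{k+1}^\circ}\leq\tfrac52\sqrt{\En_{k+1}^\circ}\leq\tfrac52\sqrt{\En_k}.
\end{equation*}
By \eqref{eq:G}, \eqref{eq:n}, and \eqref{eq:kappa},
\begin{equation*}
z_{k+1}=v_k-x_*-2r_k-\kappa G_k+\frac{3}{2\kappa}w_k,
\end{equation*}
and $v_k$ and $r_k$ are the same in the two runs. Both $\norm{w_k}$ and
$\norm{G_k-G_k^\circ}$ are at most $t_k(\delta_k+\norm{b_k})$, the latter
because $\prox_g$ is nonexpansive. Since $\kappa+3/(2\kappa)\leq5$, we get
$\norm{z_{k+1}-z_{k+1}^\circ}\leq5t_k(\delta_k+\norm{b_k})$. Therefore
\begin{equation*}
2\ip{w_k}{z_{k+1}}\leq2\ip{w_k}{z_{k+1}^\circ}
+20t_k^2\big(\delta_k^2+\norm{b_k}^2\big).
\end{equation*}
Taking conditional expectations in \eqref{eq:E1}, we arrive at
\begin{equation}\label{eq:cond}
\EE[\En_{k+1}+\Di_k\,\vert\,\FF_k]\leq\En_k+\eta_k\sqrt{\En_k}+\xi_k.
\end{equation}
By Jensen's inequality, Fact~\ref{fact:rec} applies to $a_0=\En_0$ and
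$a_{k+1}=\EE[\En_{k+1}+\Di_k]$. Together with \eqref{eq:E3}, this proves
\eqref{eq:srate}.

Under the summability assumptions, $(\eta_k)_{k\in\N}$ and $(\xi_k)_{k\in\N}$
are summable. Let $X_k=\En_k+\sum_{i<k}\Di_i$. By \eqref{eq:cond},
\begin{equation*}
\EE[X_{k+1}\,\vert\,\FF_k]\leq(1+\eta_k)X_k+\eta_k+\xi_k.
\end{equation*}
Fact~\ref{fact:RS} shows that, almost surely, $\sum_k\Di_k<+\infty$ and
$(\En_k(x_*))_{k\in\N}$ converges. Outside a single null set, this holds for
all $x_*$ in a countable dense subset of $S_*$. Moreover, $w_k\to0$ almost
surely, because $\sum_k\EE\norm{w_k}^2<+\infty$. We conclude by applying
\eqref{eq:E3}, \eqref{eq:D}, and Proposition~\ref{prop:weak} along each sample
path.
\end{proof}

\begin{remark}
Theorem~\ref{thm:stoch} covers, for example, averages of $N_k$ independent
samples of an unbiased oracle with bounded variance, provided that
$\sum_kt_k^2/N_k<+\infty$. It does not contain the stochastic theorem of
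\cite{Salzo}, which treats persistent noise with decreasing stepsizes, and
strong growth conditions with a modified extrapolation. We do not determine
the largest stepsize under strong growth conditions.
\end{remark}

\subsection{Sharpness of the results}

Three examples on the real line show that Theorem~\ref{thm:main} is optimal.
The first is the instability behind the linear analysis in \cite{FengGao}, and
the second is the type of worst-case instance found in \cite{THG2}.

\begin{proposition}\label{prop:sharp}
Let $\HH=\R$, $x_0=1$, and $\delta_k=0$ for all $k$.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{sh1} Let $\gamma>4/(3L)$, and let $(t_k)_{k\in\N}$ be admissible
with $t_k\to+\infty$. If $f(x)=Lx^2/2$, $g=0$, and $b_k\equiv0$, then
$|x_k|\to+\infty$.
\item\label{sh2} Let $\gamma>0$, $t_k=(k+2)/2$, and $b_k\equiv0$. For every
$N\geq1$ there is a problem satisfying Assumption~\ref{ass:1}, with
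$S_*=\{0\}$, such that
\begin{equation*}
F(x_N)-F_*=\frac{2}{\gamma(N^2+5N+2)}.
\end{equation*}
The corresponding bound in \eqref{eq:rate} is $2/(\gamma(N+1)^2)$.
\item\label{sh3} Let $\gamma>0$, let $(t_k)_{k\in\N}$ be admissible, and let
$f=g=0$. If $b_k\leq0$ and $\sum_kt_k|b_k|=+\infty$, then $x_k\to+\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{sh1}: Put $a=\gamma L-1>1/3$ and $\chi_k=(-1)^kx_k$. Since
$x_{k+1}=-ay_k$, we have $\chi_0=1$, $\chi_1=a$, and
\begin{equation*}
\chi_{k+1}=a\big((1+\beta_k)\chi_k+\beta_k\chi_{k-1}\big)\qquad(k\geq1).
\end{equation*}
So every $\chi_k$ is strictly positive. By
Proposition~\ref{prop:par}\ref{par1},
$\beta_k\geq(t_{k-1}-1)/(t_{k-1}+1)$, and this lower bound tends to $1$. Hence
there is $\rho>1$ with $a(1+2\beta_k)\geq\rho$ for all large $k$. For those
$k$ we have $\chi_{k+1}\geq\rho\min\{\chi_k,\chi_{k-1}\}$, so that
$\chi_k\to+\infty$.

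\ref{sh2}: Let $f(x)=cx$ with $c>0$, and let $g$ be the indicator function of
$\R_+$. Here $\beta_k=(k-1)/(k+2)$. As long as the iterates are strictly
positive, the numbers $\Delta_k=(x_{k-1}-x_k)/(\gamma c)$ satisfy $\Delta_1=1$
and $\Delta_{k+1}=\beta_k\Delta_k+1$. Thus $\Delta_k=(k+2)/4$ for $k\geq2$,
and
\begin{equation*}
x_k=1-\gamma c\,\frac{k^2+5k+2}{8}\qquad(k\geq1).
\end{equation*}
For $c=4/(\gamma(N^2+5N+2))$, the iterates decrease to $x_N=1/2$, and
$F(x_N)-F_*=c/2$.

\ref{sh3}: Here $v_{k+1}=v_k+\gamma t_k|b_k|\to+\infty$. The claim follows from
\eqref{eq:v} and Fact~\ref{fact:avg}.
\end{proof}

\begin{remark}
Fix an admissible sequence with $t_k\to+\infty$. By Theorem~\ref{thm:main} and
Proposition~\ref{prop:sharp}\ref{sh1}, the iterates of FISTA converge weakly on
every problem satisfying Assumption~\ref{ass:1} \emph{if and only if}
$\gamma\leq4/(3L)$. Weak convergence cannot be replaced by strong convergence
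in Theorem~\ref{thm:main}, by the example of \cite{BauTung}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AujDos}
J.-F.~Aujol and Ch.~Dossal,
Stability of over-relaxations for the forward-backward algorithm, application
to FISTA, {\it SIAM J.~Optim.}, 25 (2015), pp.~2408--2433.

\bibitem{BauMou}
H.~H.~Bauschke and W.~M.~Moursi,
Understanding FISTA's weak convergence: a step-by-step introduction to the 2025
milestone, arXiv:2601.15398, 2026.

\bibitem{BauTung}
H.~H.~Bauschke and T.~T.~Tung,
FISTA converges only weakly, arXiv:2612.10287, 2026.

\bibitem{BT}
A.~Beck and M.~Teboulle,
A fast iterative shrinkage-thresholding algorithm for linear inverse problems,
{\it SIAM J.~Imaging Sci.}, 2 (2009), pp.~183--202.

\bibitem{BotFad}
R.~I.~Bo\c{t}, J.~Fadili, and D.-K.~Nguyen,
The iterates of Nesterov's accelerated algorithm converge in the critical
regimes, arXiv:2510.22715, 2025.

\bibitem{ChamDoss}
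A.~Chambolle and Ch.~Dossal,
On the convergence of the iterates of the ``fast iterative
shrinkage/thresholding algorithm'',
{\it J.~Optim.~Theory Appl.}, 166 (2015), pp.~968--982.

\bibitem{FengGao}
Y.~Feng and W.~Gao,
A more stable accelerated gradient method inspired by continuous-time
perspective, arXiv:2112.04922, 2021.

\bibitem{OptISTA}
U.~Jang, S.~Das Gupta, and E.~K.~Ryu,
Computer-assisted design of accelerated composite optimization methods:
OptISTA, arXiv:2305.15704, 2023.

\bibitem{JanRyu}
U.~Jang and E.~K.~Ryu,
Point convergence of Nesterov's accelerated gradient method: an AI-assisted
proof, arXiv:2510.23513, 2025.

\bibitem{KimFes}
D.~Kim and J.~A.~Fessler,
Optimized first-order methods for smooth convex minimization,
{\it Math.~Program.}, 159 (2016), pp.~81--107.

\bibitem{LRP}
L.~Lessard, B.~Recht, and A.~Packard,
Analysis and design of optimization algorithms via integral quadratic
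constraints, {\it SIAM J.~Optim.}, 26 (2016), pp.~57--95.

\bibitem{Liang}
J.~Liang, T.~Luo, and C.-B.~Sch\"onlieb,
Improving ``fast iterative shrinkage-thresholding algorithm'': faster, smarter
and greedier, arXiv:1811.01430, 2018.

\bibitem{Nesterov}
Y.~Nesterov,
A method of solving a convex programming problem with convergence rate
$O(1/k^2)$, {\it Dokl.~Akad.~Nauk SSSR}, 269 (1983), pp.~543--547.

\bibitem{RobSig}
H.~Robbins and D.~Siegmund,
A convergence theorem for nonnegative almost supermartingales and some
applications, in {\it Optimizing Methods in Statistics}, Academic Press, New
York, 1971, pp.~233--257.

\bibitem{Salzo}
S.~Salzo,
The iterates of FISTA converge even under inexact computations and stochastic
gradients, arXiv preprint, November 2025.

\bibitem{SalVil}
S.~Salzo and S.~Villa,
Inexact and accelerated proximal point algorithms,
{\it J.~Convex Anal.}, 19 (2012), pp.~1167--1192.

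\bibitem{Sch11}
M.~Schmidt, N.~Le Roux, and F.~Bach,
Convergence rates of inexact proximal-gradient methods for convex optimization,
{\it NIPS}, 2011; arXiv:1109.2415.

\bibitem{THG1}
A.~B.~Taylor, J.~M.~Hendrickx, and F.~Glineur,
Smooth strongly convex interpolation and exact worst-case performance of
first-order methods, {\it Math.~Program.}, 161 (2017), pp.~307--345.

\bibitem{THG2}
A.~B.~Taylor, J.~M.~Hendrickx, and F.~Glineur,
Exact worst-case performance of first-order methods for composite convex
optimization, {\it SIAM J.~Optim.}, 27 (2017), pp.~1283--1313.

\bibitem{Villa}
S.~Villa, S.~Salzo, L.~Baldassarre, and A.~Verri,
Accelerated and inexact forward-backward algorithms,
{\it SIAM J.~Optim.}, 23 (2013), pp.~1607--1633.

\bibitem{ZamFal}
G.~Zames and P.~L.~Falb,
Stability conditions for systems with monotone and slope-restricted
nonlinearities, {\it SIAM J.~Control}, 6 (1968), pp.~89--108.

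\end{thebibliography}

\appendix
\section{Appendix: proofs of the basic facts}\label{sec:app}

\begin{proof}[Proof of Fact~\ref{fact:prox}]
Let $\hat z=\prox_g(y)$ and $s=y-\hat z=y+e-z$. Since
$s\in\partial_0g(\hat z)$, the number
$\varepsilon=g(z)-g(\hat z)-\ip{s}{e}$ is nonnegative and
$s\in\partial_\varepsilon g(z)$. The values of $g+\frac12\norm{\cdot-y}^2$ at
$z$ and at $\hat z$ differ by $\varepsilon+\norm{e}^2/2$. Hence
$\varepsilon+\norm{e}^2/2\leq\delta^2/2$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:rec}]
Let $M=\max_{i\leq k}a_i$. Summing the recursion gives
$M\leq a_0+\sum_{i<k}\xi_i+\sqrt M\sum_{i<k}\eta_i$. Solving this quadratic
inequality in $\sqrt M$, we get
$\sqrt M\leq\sum_{i<k}\eta_i+(a_0+\sum_{i<k}\xi_i)^{1/2}$, which implies the
claim.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:avg}]
For $k>K$, the number $a_k$ is a convex combination of $a_K$ and
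$c_K,\dots,c_{k-1}$. The weight of $a_K$ is $\prod_{i=K}^{k-1}\theta_i$, which
tends to $0$ as $k\to+\infty$. Therefore
$\inf_{i\geq K}c_i\leq\liminf_ka_k\leq\limsup_ka_k\leq\sup_{i\geq K}c_i$. It
remains to let $K\to+\infty$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:opial}]
Let $z$ and $z'$ be sequential weak cluster points. The limit of
$\ip{x_k}{z-z'}$ equals both $\ip{z}{z-z'}$ and $\ip{z'}{z-z'}$, so $z=z'$. A
bounded sequence with a single sequential weak cluster point converges weakly
to it.
\end{proof}

\end{document}
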